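# Monitoring Arithmetic Temporal Properties with Unbounded Lookback

Claude

*Autonomous unpublished manuscript*

## Abstract

Anticipatory monitoring of LTL$_f$ with linear arithmetic is unsolvable in general. Felli, Montali, Patrizi and Winkler solved it for properties with a *finite summary*. We work with the weaker condition of *finite horizon*, and prove that it holds whenever values decrease only boundedly often along chains of lower bounds. These chains may be arbitrarily long and involve arithmetic at every step. A decidable version of the condition, *bounded weight*, contains all four concrete classes of Felli et al. It also contains properties with running totals and geometric growth that have no finite summary. Deciding bounded weight is PSPACE-complete. The criterion is optimal, over both the integers and the rationals: it is the most permissive restriction on dependency paths that makes monitoring solvable.

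## 1 Introduction

A runtime monitor observes an execution of a black-box system and reports whether a temporal property holds. It is *anticipatory* if it also reports whether this answer can still change. When the property relates numerical values at consecutive instants, anticipation requires reasoning about continuations of unbounded length over an infinite domain.

Felli et al. (2023) studied this task for ALTL$_f$, the extension of LTL on finite traces by linear constraints with lookahead. Their main theorem constructs a monitor for every property with a finite summary. They derive solvability for monotonicity constraints over $\mathbb Q$, integer periodicity constraints, and bounded lookback. For monotonicity constraints over $\mathbb Z$, they use a modified monitor that repeats the symbolic computation for each observed assignment. Each of these classes either excludes sums and scaling from inequalities, or bounds the length of dependency chains. The following property meets neither restriction.

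**Example 1.** In an all-pay auction, each bid $p$ must exceed the previous one by at least 20%. It is added, possibly with fees, to a total $t$, and the budget $b$ is never raised. The bidder wants to reach the reserve price 100 within budget:
$$\mathsf G(p\ge0\wedge t\ge0\wedge p'\ge1.2p\wedge t'\ge t+p'\wedge b'\le b)\ \wedge\ \mathsf F(p\ge100\wedge t\le b).$$
Suppose the rules have been respected and the goal is still open. Then it remains attainable iff $t+\max(1.2p,100)\le b$. In the trace below, the violation turns from current (CV) to permanent (PV) before the budget is exhausted.

| instant | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $p$ | 40 | 50 | 70 | 90 |
| $t$ | 40 | 90 | 160 | 250 |
| $b$ | 300 | 300 | 300 | 300 |
| verdict | CV | CV | CV | PV |

Our approach takes the direction of dependencies into account. The inequality $t'\ge t+p'$ passes a lower bound from $t$ to $t'$. If values only increase along a chain of such bounds, waiting never relaxes them, so short continuations should suffice. We prove this even when many chains interact and each contains a bounded number of arbitrary steps.

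Finite summary comes from Felli, Montali and Winkler (2022), and restrictions on dependency paths go back to Damaggio, Deutsch and Vianu (2012). Bozzelli and Pinchinat (2014) treat gap-order constraints, which allow offsets but neither sums nor scaling. Geatti et al. (2023) give decidable fragments for satisfiability by restricting the constraints, the temporal operators or the lookback. Gianola, Montali and Winkler (2026) extend monitoring to richer theories. Their backward construction terminates when finitely many inequivalent formulas arise, which is not the case in Example 1. Winkler et al. (2026) obtain further solvability results by progression, with a temporal satisfiability check at each instant.

Our contributions are as follows.

1. We observe that standard backward reachability yields a monitor under finite horizon, and that finite summary implies finite horizon (Section 4).
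2. Our main theorem derives finite horizon from a new semantic condition, *bounded descent* (Section 5).
3. We give a PSPACE-complete sufficient criterion, bounded weight. It contains the four classes above and Example 1, and always yields a fully precomputed monitor (Section 6).
4. We prove that every restriction on dependency paths that admits a property of unbounded weight also admits one with no computable monitor (Section 6).

Sections 2 and 3 fix the logic and the automata. Proofs not given in the text are in the appendix.

## 2 Preliminaries

Let $V$ be a finite set of variables, each of sort integer or rational, and let $V'=\{x'\mid x\in V\}$. A *constraint* compares two linear expressions of one sort over $V\cup V'$ by $=,\ne,<$ or $\le$. For integers, it may also be a congruence modulo a constant or the negation of one; we call both *congruences*.

*Properties* are built from constraints using $\neg$, $\wedge$, strong next $\mathsf X_s$ and until $\mathsf U$. We also use $\top,\bot,\vee$, weak next $\mathsf X_w$, release $\mathsf R$, $\mathsf F\varphi=\top\,\mathsf U\,\varphi$ and $\mathsf G\varphi=\bot\,\mathsf R\,\varphi$. As in the main theorem of Felli et al. (2023), the lookahead is at most 1.

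A *trace* is a non-empty finite sequence $\alpha_0\alpha_1\cdots$ of assignments to $V$. At instant $i$, the variables $x$ and $x'$ denote $\alpha_i(x)$ and $\alpha_{i+1}(x)$. A constraint with a primed variable is true at the last instant. The temporal operators have their usual finite-trace meaning.

**Definition 2** (Bauer, Leucker and Schallhart 2010). If $\tau\models\psi$, the *monitoring state* of $\psi$ after $\tau$ is CS if some extension of $\tau$ violates $\psi$, and PS otherwise. If $\tau\not\models\psi$, it is CV if some extension satisfies $\psi$, and PV otherwise.

Monitoring is *solvable* for a class of properties if, from each member, one can construct a procedure that computes its monitoring state after any trace.

## 3 Automata and their constraint systems

A *letter* is a satisfiable finite set of constraints without $\ne$. A word $w=\varsigma_0\cdots\varsigma_{n-1}$ determines a system $S_w$ over the variables $x_i$, for $x\in V$ and $0\le i\le n$. It is obtained by replacing $x,x'$ in $\varsigma_i$ by $x_i,x_{i+1}$. Solutions of $S_w$ are sequences $\alpha_0\cdots\alpha_n$. The *domain* of $w$ is the set of first assignments of its solutions.

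**Definition 3.** An *automaton* $\mathcal A$ is a finite graph whose transitions are labelled by letters, with distinct states $q_0$ and $q_f$. No transition leaves $q_f$, letters entering $q_f$ have no primed variables, and every transition lies on a path from $q_0$ to $q_f$.

The *words of* $\mathcal A$ are the labels of its non-empty paths. For $q\ne q_f$, the set $L(q)$ consists of those leading from $q$ to $q_f$. A trace of length $n$ is *accepted* if it satisfies $S_w$ for some $w\in L(q_0)$ of length $n$. Such a system does not mention instant $n$.

The usual tableau construction gives an automaton $\mathcal N_\psi$ for a property $\psi$. Its states other than $q_f$ are sets of formulas in negation normal form, with $q_0=\{\psi\}$. To obtain the transitions from $q$, unfold $\bigwedge q$ outside next operators by
$$\varphi\,\mathsf U\,\theta\equiv\theta\vee(\varphi\wedge\mathsf X_s(\varphi\,\mathsf U\,\theta)),\qquad \varphi\,\mathsf R\,\theta\equiv\theta\wedge(\varphi\vee\mathsf X_w(\varphi\,\mathsf R\,\theta)),$$
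and multiply out into a disjunction of conjunctions. Each disjunct without $\bot$ as a conjunct gives:

- a transition to the set of arguments of its next operators, labelled by its constraints, with negated constraints replaced by their complements;
- a transition to $q_f$, labelled by the unprimed constraints among these, provided that no conjunct is an $\mathsf X_s$-formula or a negated constraint with a prime.

Finally, split each $\ne$ into the cases $<$ and $>$. Discard transitions with unsatisfiable labels, and then those on no path from $q_0$ to $q_f$. By induction on the length of the trace, $\mathcal N_\psi$ accepts exactly the models of $\psi$.

## 4 Monitoring properties with finite horizon

**Definition 4.** An automaton has *horizon* $N$ if, for every $q\neq q_f$, each assignment in the domain of some word of $L(q)$ is in the domain of such a word of length at most $N$. It has *finite horizon* if some such $N$ exists.

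This is the termination condition of backward reachability (cf. Abdulla et al. 1996; Gianola, Montali and Winkler 2026). Put
$$B_1(q)=\bigvee_{q\xrightarrow{\varsigma}q_f}\bigwedge\varsigma,\qquad B_{n+1}(q)=B_1(q)\vee\bigvee_{q\xrightarrow{\varsigma}r,\ r\ne q_f}\exists V'.\Big(\bigwedge\varsigma\wedge B_n(r)(V')\Big).$$
Then $B_n(q)$ defines the union of the domains of the words in $L(q)$ of length at most $n$. By quantifier elimination, these formulas can be kept quantifier-free and tested for equivalence. For a set $P$ of states, $B_n(P)$ denotes the disjunction over $P$.

Given automata $\mathcal A^+$ for $\psi$ and $\mathcal A^-$ for $\neg\psi$, the monitor works as follows.

1. For each automaton, compute $B_1^\pm,B_2^\pm,\dots$ until two consecutive stages are equivalent at every state. Call the result $B^\pm$, and set $P^\pm=\{q_0^\pm\}$.
2. On reading $\alpha_i$ with $i>0$, replace $P^\pm$ by its successors other than $q_f^\pm$ under the letters satisfied by $(\alpha_{i-1},\alpha_i)$.
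3. For each $i\ge0$, if $\alpha_i\models B_1^+(P^+)$, output CS if $\alpha_i\models B^-(P^-)$ and PS otherwise. If $\alpha_i\not\models B_1^+(P^+)$, output CV if $\alpha_i\models B^+(P^+)$ and PV otherwise.

**Theorem 5.** *Step 1 terminates iff both automata have finite horizon. In that case the monitor is correct.*

*Proof.* Two equivalent consecutive stages are equivalent to all later ones, which gives the first claim. After $\tau=\alpha_0\cdots\alpha_i$, the set $P^+$ consists of the states other than $q_f$ reached by words of length $i$ that have $\tau$ as a solution. Hence $\alpha_i\models B_1^+(P^+)$ iff $\tau\models\psi$. Likewise, $\alpha_i\models B^+(P^+)$ iff $\tau$ or an extension of it satisfies $\psi$. The same holds for $\mathcal A^-$ and $\neg\psi$. ∎

Step 1 does not depend on the trace. At runtime, the monitor only evaluates fixed quantifier-free formulas on the last two assignments.

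**Proposition 6.** *If $\psi$ has a finite summary, then the DFA of Felli et al. (2023) yields automata for $\psi$ and $\neg\psi$ with finite horizon.*

*Proof.* Read the previous and current variables of their DFA as unprimed and primed. A finite summary partitions the history constraints of the DFA's words into finitely many classes. By its definition, members of a class that lead to the same state admit the same initial values. So these words have only finitely many domains, and every union of domains is a finite subunion.

To obtain our format, add a transition labelled $\emptyset$ to $q_f$ from each final state, or from each non-final state for $\neg\psi$. Merge the first letter, which concerns only the first assignment, into the second. Then split disequalities and discard useless transitions. These steps preserve the existence of a horizon. ∎

Example 1 has no finite summary. Consider the DFA letter stating that all rules hold, $p<100$ and $t\le b$. Its $n$-th power admits exactly the initial bids below $100/1.2^n$, so infinitely many domains occur.

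## 5 Solvability under bounded descent

A *signed variable* is $x$ or $-x$, for a variable $x$. We count an equation as two inequalities, and write each inequality as
$$c+a_1z_1+\dots+a_mz_m\ge0\quad(\text{or}>0),\tag{1}$$
where all $a_j>0$ and the $z_j$ are signed versions of distinct variables.

This inequality contributes an *arc* $-z_i\to z_j$ for all $i\ne j$. An arc $z\to\hat z$ thus means that a lower bound on $\hat z$ grows with $z$. Each arc comes with its *mirror* $-\hat z\to-z$. For instance, $t'\ge t+p'$ gives $t\to t'$, $p'\to t'$, $t\to-p'$ and their mirrors. Congruences contribute no arcs.

An *identity* is a constraint $x=y$ between two variables, and its arcs are *identity arcs*. Two variables of $S_w$ are in the same *class* if a chain of identities links them.

**Definition 7.** A *dependency path* of $w$ is a non-empty sequence of arcs $z_0\to\dots\to z_m$ of $S_w$ in which no variable occurs twice, with either sign, and only identity arcs lie between two variables of the same class.

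The last condition corresponds to collapsing equalities in the definition of bounded lookback: a value that is merely copied is visited at most once. Segments and mirrors of dependency paths are dependency paths.

**Definition 8.** A solution $\sigma$ *descends* on $z\to\hat z$ if $\sigma(z)>\sigma(\hat z)$. An automaton has *descent at most* $k$ if, for each of its words $w$, every solution of $S_w$ descends on at most $k$ arcs of every dependency path of $w$. A property $\psi$ has *bounded descent* if some $k$ works for both $\mathcal N_\psi$ and $\mathcal N_{\neg\psi}$.

**Shortening a continuation.** We will find two occurrences of the same word in a long continuation and merge them into one. The first lemma identifies the only obstacle. Its use of signs resembles the resolution paths of Van Gelder (2011).

**Lemma 9.** *Let $\sigma_1,\sigma_2$ be solutions of $S_w$, where $|w|=n\ge1$. Suppose that on integer variables they agree modulo every modulus in $w$. Then at least one of the following holds:*

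*(a) some solution of $S_w$ agrees with $\sigma_1$ at instant $0$ and with $\sigma_2$ at instant $n$;*

*(b) some dependency path from instant $0$ to instant $n$ has $\sigma_1(z)>\sigma_2(z)$ at all its signed variables $z$.*

*Proof.* Let $Z$ be the set of signed variables with $\sigma_1(z)>\sigma_2(z)$. It contains at most one signed version of each variable. Let $R\subseteq Z$ be the set reachable, by arcs within $Z$, from the elements of $Z$ at instant $0$, including these elements.

Suppose $R$ meets instant $n$. Choose a walk in $Z$ from instant $0$ to instant $n$ with the fewest non-identity arcs, and among these a shortest one. It repeats no variable. Both solutions are constant on classes, so any two elements of $Z$ from one class are joined by identity arcs within $Z$. By minimality the walk is a dependency path, and (b) holds.

Otherwise, let $\sigma$ equal $\sigma_1$ on the variables underlying $R$ and $\sigma_2$ elsewhere. It has the required values at instants $0$ and $n$, and satisfies all congruences. Consider an inequality (1). If $\sigma(z_j)\ge\sigma_2(z_j)$ for all $j$, it holds because it holds for $\sigma_2$.

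If not, then $\sigma(z_i)<\sigma_2(z_i)$ for some $i$, so $-z_i\in R$. Each $z_j\in Z$ has $j\ne i$ and lies in $R$ by the arc $-z_i\to z_j$, so $\sigma(z_j)=\sigma_1(z_j)$. Each $z_j\notin Z$ has $\sigma_2(z_j)\ge\sigma_1(z_j)$, so $\sigma(z_j)\ge\sigma_1(z_j)$. The inequality therefore holds because it holds for $\sigma_1$. This proves (a). ∎

The second lemma supplies suitable occurrences. It combines the unavoidable patterns of Zimin (1984) with the idempotent argument familiar from size-change termination (Lee, Jones and Ben-Amram 2001).

**Lemma 10.** *Let $C$ be a finite alphabet, $\mu:C^+\to T$ a morphism to a finite semigroup, and $r\ge1$. There is an $N$, computable from $|C|$, $|T|$ and $r$, such that every word longer than $N$ has a factor $vuv$ with $v=v_1\cdots v_r$, where $u$ and all $v_a$ are non-empty and*
$$\mu(v_1)=\dots=\mu(v_r)=\mu(vu)=e,\qquad e^2=e.$$

We can now prove the main result.

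**Theorem 11.** *An automaton with descent at most $k$ has finite horizon. A horizon can be computed from $k$, $|V|$, the number of transitions and the moduli alone.*

*Proof.* Fix a state $q$ and an assignment $\alpha_0$. Let $w\in L(q)$ be a shortest word with $\alpha_0$ in its domain. Fix a path labelled $w$ from $q$ to $q_f$, and a solution $\alpha_0\cdots\alpha_n$. Give each position $i<n$ a *colour* recording:

- the transition taken;
- the residues of the integer values in $\alpha_i,\alpha_{i+1}$, modulo all moduli of the automaton;
- all comparisons $\le$ that hold among the numbers $\pm\alpha_i(x),\pm\alpha_{i+1}(x)$, for $x\in V$.

For a word $v$ of colours, let $H_v$ be the directed graph on the signed variables of instants $0,\dots,|v|$ with an edge from $z$ to $\hat z$ whenever a colour of $v$ records $z\le\hat z$. Let $\mu(v)$ be reachability in $H_v$, restricted to the union of its first and last instants. In a concatenation, reachability between the boundaries of the factors is determined by their $\mu$-images, since a path can be cut wherever it meets a boundary. In particular, $\mu$ is a morphism onto a semigroup with at most $2^{16|V|^2}$ elements.

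Let $r=2|V|(k+1)+2$, take $N$ from Lemma 10, and suppose $n>N$. The colour word then has a factor $vuv$ as in that lemma. Let $\bar v$ be the word of letters underlying $v$. The two occurrences of $v$ give solutions $\sigma_1,\sigma_2$ of $S_{\bar v}$ with the same residues, so Lemma 9 applies.

In case (a), replace the transitions of $vuv$ by those of $v$, and use the new solution there. This gives a shorter word of $L(q)$ with $\alpha_0$ in its domain, a contradiction.

In case (b), consider the cuts $n_a=|v_1\cdots v_a|$ for $1\le a<r$. Arcs change the instant by at most one, so the path visits every cut, and its first visits occur in increasing order. At each first visit, record the signed variable without its time index, and the number of descents of $\sigma_1$ so far. There are $2|V|(k+1)<r-1$ possible records. Hence two cuts $n_a<n_b$ have the same record, say with signed variable $z$. No descent occurs between these visits, so $H_v$ has a path from $z_{n_a}$ to $z_{n_b}$.

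Split $v=fgh$ at these two cuts. All three factors have image $e$. So do the three factors of
$$vuv=f\cdot(ghuf)\cdot(gh),$$
because $\mu(ghuf)=e\,\mu(u)\,e=\mu(vu)\,e=e$. Hence $H_{vuv}$ has a path from $z$ at the end of the first $f$ to $z$ at the end of the second $f$. Its edges are true comparisons, so $\sigma_1(z_{n_a})\le\sigma_2(z_{n_a})$. This contradicts (b).

Thus $n\le N$. ∎

Running Step 1 in parallel on the tableau automata and on those of Proposition 6 gives the following.

**Corollary 12.** *Monitoring is solvable for all properties that have bounded descent or a finite summary. Neither the bound nor the summary needs to be supplied, and the monitor uses a constant number of arithmetic operations per instant.*

## 6 Concrete criteria and their limits

Descents can be bounded by inspecting one letter at a time.

**Definition 13.** A non-identity arc $z\to\hat z$ is *light* if its letter entails $z\le\hat z$, and *heavy* otherwise. The *weight* of an automaton is the supremum of the number of heavy arcs on a dependency path of one of its words. A property $\psi$ has *bounded weight* if $\mathcal N_\psi$ and $\mathcal N_{\neg\psi}$ have finite weight.

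Solutions descend only on heavy arcs, so bounded weight implies bounded descent.

**Theorem 14.** *Monitoring is solvable for properties of bounded weight. Deciding whether a property has bounded weight is PSPACE-complete.*

**Monotonicity and periodicity constraints.** Comparisons between two variables give only light or identity arcs. Constraints in one variable and congruences give none. Every property built from these atoms therefore has weight 0. This covers monotonicity constraints over $\mathbb Q$ and $\mathbb Z$, integer periodicity constraints, and all their combinations. In particular, monotonicity constraints over $\mathbb Z$ need no symbolic computation at runtime.

**Bounded lookback.** Felli et al. (2023) join variables that share a constraint, collapse identities, and bound the length of the remaining acyclic paths. Their letters contain each constraint of $\psi$ or its complement. For the word of a trace with pairwise distinct values, nothing is collapsed. So under bounded lookback, the graph of all constraints at all instants has paths of bounded length. It also has bounded degree, hence components of bounded size. Each dependency path lies in one component, so $\psi$ has bounded weight.

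**Growth constraints.** A *growth letter* is one in which every inequality with at least two variables has the form
$$y\ge a_1x_1+\dots+a_mx_m+c\quad(\text{or}>),$$
where the variables are distinct and possibly primed, all $a_i>0$, and the letter entails $y\ge x_i$ for all $i$. Identities and gap-order constraints qualify. So does every such inequality with $a_i\ge1$ and $c\ge0$, if the letter makes the $x_i$ non-negative.

**Proposition 15.** *If each word of an automaton has at most $\ell$ letters that are not growth letters, its weight is at most $4\ell|V|+1$.*

*Proof.* In a growth letter, only the arcs $x_i\to-x_j$ can be heavy, and no arc leads from a negative sign to a positive one. A path of such arcs therefore contains at most one heavy arc. The other letters contribute at most $2\ell|V|$ arcs to a dependency path, and these split it into at most $2\ell|V|+1$ such pieces. ∎

Consequently, $\mathsf G\varphi\wedge\mathsf F\gamma_1\wedge\dots\wedge\mathsf F\gamma_\ell$ has bounded weight whenever $\varphi$ is a disjunction of growth letters, read as conjunctions, and the $\gamma_i$ are arbitrary Boolean combinations of unprimed constraints. Its words have at most $\ell+1$ exceptional letters, counting the last one. Words for its negation either have constraints at a single position or have no primes. Example 1 is of this form.

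**Optimality.** Order the kinds of arcs by identity $<$ light $<$ heavy. The dependency paths of a property are those of the words of its two automata. Write $\chi\preceq\psi$ if, for each dependency path of $\chi$, there is one of $\psi$ with the same sort and length whose kinds are at least as large at every position.

A *path criterion* is a class of properties closed downward under $\preceq$. Bounding the number of non-identity arcs, forbidding heavy arcs, and bounding the weight are examples.

**Theorem 16.** *If $\psi$ has unbounded weight, there is a fixed property $\chi\preceq\psi$ whose monitoring state is not computable, even on traces of length one. Hence bounded weight is the largest path criterion for which monitoring is solvable.*

Since $\preceq$ respects sorts, this holds separately for the integers and the rationals.

## 7 Conclusions

Arithmetic along unbounded dependency chains is compatible with anticipatory monitoring, provided that values descend only boundedly often. The resulting criterion is decidable and cannot be enlarged by another restriction on dependency paths. Individual properties of unbounded weight may still be solvable, for example through a finite summary.

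**Future work.** The horizon given by our proof is non-elementary, and we do not claim that it is tight. The monitor does not use this bound, since Step 1 stops at the first fixpoint. The exact cost of that step and its behaviour in practice remain to be determined.

## Appendix

### A.1 Repetitions

*Proof of Lemma 10.* For each $m$, every sufficiently long word has a factor $y_m$, where $y_0$ is a symbol and $y_{i+1}=y_iu_iy_i$ with $u_i$ non-empty. To pass from $m$ to $m+1$, cut the word into blocks of a fixed length that guarantees a factor $y_m$, and find two equal non-adjacent blocks.

Put $p_i=y_iu_i$, and $p_{i,j}=p_{j-1}\cdots p_i$ for $i<j$. Then $y_j=p_{i,j}y_i$, and $y_i$ is a proper prefix of $p_{i,j}$. For large $m$, Ramsey's theorem gives $i_0<\dots<i_{r+1}\le m$ such that all $p_{i_a,i_b}$ with $a<b$ have the same image $e$. It is idempotent because $p_{i_0,i_2}=p_{i_1,i_2}p_{i_0,i_1}$.

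The word $v=p_{i_0,i_r}$ is a product of $r$ words with image $e$, and is a prefix of $y_{i_r}$. Hence $p_{i_r,i_{r+1}}=vu$ with $u$ non-empty, and $vuv=p_{i_0,i_{r+1}}$ is the required factor. All bounds used are computable. ∎

### A.2 Deciding bounded weight

A *marked word* is a word in which some arcs of each letter are marked.

**Lemma 17.** *The marked words of $\mathcal A$ whose marks form a dependency path are recognised by a finite automaton. Its states consist of a state of $\mathcal A$ and polynomially many bits in $|V|$.*

*Proof.* Call a variable on a marked arc an *entry* if it has no incoming marked identity arc. The marks form a dependency path iff:

1. each variable has at most one incoming and one outgoing marked arc, and these use the same sign;
2. exactly one variable has an outgoing but no incoming marked arc;
3. the marked arcs contain no cycle;
4. no class contains two entries.

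A variable occurs in at most two adjacent letters. So conditions 1 and 2, and being an entry, can be checked with a constant number of bits per current variable and one further bit. For condition 3, keep the partition of the current variables by connectivity through the marked arcs read so far. Reject a marked arc that joins two variables already connected. For condition 4, keep their partition into classes, with one bit per class recording an entry. Reject when a second entry is found or merged in. ∎

*Proof of Theorem 14.* Solvability follows from Corollary 12.

The weight is infinite iff the automaton of Lemma 17 has a cycle that reads a marked heavy arc and lies on an accepting run. For $\mathcal N_\psi$ and $\mathcal N_{\neg\psi}$, its states and transitions have polynomial size. They can be checked in polynomial space, since this involves only graph reachability and satisfiability of quantifier-free linear constraints. Guessing the run and applying Savitch's theorem gives membership in PSPACE.

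For hardness, take a propositional LTL$_f$ formula $\varphi$, and encode each proposition as $y=0$ for its own variable $y$. With $x$ fresh, consider $\mathsf G(x'=2x)\wedge\mathsf F\varphi$. If $\varphi$ is satisfiable, its automaton has arbitrarily long words, with heavy paths $x_0\to x_1\to\cdots$. Otherwise it has no transitions, since any path from $q_0$ to $q_f$ would give a model with $x$ constantly $0$. The automaton for the negation has weight at most 1. Satisfiability of LTL$_f$ is PSPACE-complete (De Giacomo and Vardi 2013), so the claim follows. ∎

### A.3 Unbounded weight

*Proof of Theorem 16.*

**An undecidable problem.** There are fixed morphisms $h_1,h_2:\Gamma^*\to\{1,2\}^*$ for which the following is undecidable: given $u_1,u_2\in\{1,2\}^*$, is $u_1h_1(v)=u_2h_2(v)$ for some $v\in\Gamma^*$? This follows from the standard reduction to the modified Post correspondence problem (Hopcroft and Ullman 1979), applied to a universal machine. Only the first pair depends on the input.

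We encode words as numbers, as in Paterson (1970). Let $[u]$ be the value of $u$ in base 3; this map is injective on $\{1,2\}^*$. Consider these operations on pairs $(X_1,X_2)$:

- a *push* of $\gamma\in\Gamma$ maps each $X_j$ to $3^{|h_j(\gamma)|}X_j+[h_j(\gamma)]$;
- a *pop* of $d\in\{0,1,2\}$ maps each $X_j$ to $(X_j-d)/3$.

A pop applies the same injective map to both components. So $(u_1,u_2)$ is a positive instance iff some pushes followed by some pops lead from $([u_1],[u_2])$ to $(0,0)$. In that case all intermediate values are integers, and the sequence can be lengthened at will by popping $0$.

**Paths from the first instant.** Let $\mathcal A$ be one of $\mathcal N_\psi,\mathcal N_{\neg\psi}$ with infinite weight. Call a dependency path *rooted* if its first variable, and no other, belongs to instant $0$.

Take a path with $m$ heavy arcs, and let $i$ be its earliest instant. Its variables at instant $i$ cut it into at most $|V|+1$ pieces. Choose a heaviest piece and mirror it if necessary so that it starts at instant $i$. Drop its last arc if it also ends at that instant. For large $m$, this is a rooted path in the suffix of the word from position $i$, with at least $m/(|V|+1)-1$ heavy arcs. So the words of $\mathcal A$ have rooted paths of unbounded weight, and we may fix their first signed variable $z^*$.

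**Simulation along a path.** Consider the words of $\mathcal A$ with a marked rooted path from $z^*$. Annotate each marked arc with a phase, push or pop, so that no push arc follows a pop arc. Annotate each heavy marked arc with an operation of its phase, and flag the last arc. These conditions concern only adjacent letters, so the annotated words form a regular language by Lemma 17.

Take four copies of $V$, indexed by $j\in\{1,2\}$ and $\varepsilon\in\{1,-1\}$. Replace each annotated letter by the following constraints in each copy $(j,\varepsilon)$:

- for a marked identity arc, its identity;
- for a marked light arc $z\to\hat z$, the constraint $\hat z\ge z$;
- for a marked heavy arc $z\to\hat z$ whose operation maps $X_j$ to $aX_j+b$, the constraint $\hat z\ge az+\varepsilon b$, with denominators cleared;
- for the last arc $z\to\hat z$, also $\hat z\le0$.

Append the letter $\emptyset$, and discard words containing an unsatisfiable set of constraints. The result is regular, so it is $L(q_0)$ for an automaton $\mathcal B$, which does not depend on $u_1,u_2$.

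Let $\beta$ give $z^*$ the value $\varepsilon[u_j]$ in copy $(j,\varepsilon)$, and give all other variables the value $0$. We claim that $\mathcal B$ accepts a trace starting with $\beta$ iff $(u_1,u_2)$ is positive.

In such a trace, induction along the path shows that the value in copy $(j,\varepsilon)$ is at least $\varepsilon X_j$, where $X_j$ is the exact result of the operations so far. This uses $a>0$. At the end we get $X_j\le0$ and $-X_j\le0$, so $X_1=X_2=0$.

Conversely, given a successful sequence of operations, choose a rooted path from $z^*$ with enough heavy arcs and pad the sequence. Assign the exact integer values $\varepsilon X_j$ along the path. This is consistent with $\beta$, because the path repeats no variable and only its first variable belongs to instant $0$.

**The property.** Number the transitions of $\mathcal B$, let $\varsigma_i$ be the letter of transition $i$, and let $s$ be a fresh variable of the sort of $z^*$. Put $\nu_i=\mathsf X_w\bot$ if $i$ enters $q_f$. Otherwise put $\nu_i=\mathsf X_s\bigvee_l(s=l)$, where $l$ ranges over the transitions leaving the target of $i$. Define
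$$\chi=\Big(\bigvee_{i\text{ leaves }q_0}s=i\Big)\wedge\mathsf G\bigwedge_i\Big(s\ne i\vee\big(s=i\wedge\textstyle\bigwedge\varsigma_i\wedge\nu_i\big)\Big).$$
Its models are the traces accepted by $\mathcal B$, with an accepting run recorded in $s$. Hence $(u_1,u_2)$ is positive iff, for one of the finitely many transitions $i$, the one-instant trace given by $\beta$ and $s=i$ has a state other than PV. So the monitoring state of $\chi$ is not computable.

It remains to check $\chi\preceq\psi$. Since letters are satisfiable, the words of $\mathcal N_\chi$ are words of $\mathcal B$ with additional constraints on $s$ alone. A dependency path therefore runs, forwards or backwards, along a segment of the marked path in one copy. Its kinds are at most those of that segment, and both the segment and its mirror are dependency paths of $\psi$.

A word of $\mathcal N_{\neg\chi}$ has at most one constraint that is not about $s$, and this constraint has at most two variables. Its dependency paths are single arcs, which are dominated by any heavy arc of a rooted path from $z^*$. Thus $\chi\preceq\psi$.

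Finally, bounded weight is a path criterion, and monitoring is solvable for it by Theorem 14. Any path criterion not contained in it includes some $\psi$ of unbounded weight, and hence the corresponding $\chi$. ∎
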